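# From Hardy's inequality to optimal Rellich inequalities of every real order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be the operator of a local Dirichlet form. Robinson showed that a Hardy inequality $H\ge\eta^2$, an eikonal bound $|\nabla\eta|^2\le\gamma\eta^4$ with $\gamma<1$, and a suitable approximate identity imply $H^2\ge(1-\gamma)^2\eta^4$. We determine, for every $\gamma>0$ and every real $s>0$, the best constant $C$ for which the Hardy inequality and the eikonal bound imply $H^s\ge C^2\eta^{2s}$. For $s\ge1$ it is the normalised Euclidean constant of Herbst in the real dimension $2+2\gamma^{-1/2}$. We also prove the optimal two-weight inequality, and show that at order two locality is unnecessary. The main tool is a comparison of log-convex path functionals of a symmetric semigroup with those of Brownian motion.

## 1. Introduction

### Setting

Let $X$ be a locally compact separable metric space and $m$ a Radon measure of full support. Let $(\mathcal E,\mathcal F)$ be a regular Dirichlet form on the real space $L^2(X,m)$, with operator $H\ge0$. Write $\|\cdot\|$ for the $L^2$ norm and $\mathcal F_c$ for the bounded, compactly supported elements of $\mathcal F$.

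Except in Theorem 3, $\mathcal E$ is local; a killing part is allowed. We denote by $\mu_u$ the energy measure of its strongly local part, normalised so that $\mu_u=|\nabla u|^2dx$ when $H=-\Delta$. We use its chain and Leibniz rules [10, §3.2].

Let $0\le\eta\in\mathcal F_{\rm loc}$ and $\gamma>0$. Our hypotheses are
$$\mathcal E(u)\ge\|\eta u\|^2\quad(u\in\mathcal F),\tag{H}$$
$$\mu_\eta\le\gamma\,\eta^4\,m.\tag{E}$$

### Known results

Robinson [18, Theorem 1.1] assumes strong locality, (H), (E) with $\gamma<1$, and the existence of a net $\chi_i\in\mathcal F_c$ such that $0\le\chi_i\le1$, $\chi_iu\to u$ in $L^2$, and $\int u^2d\mu_{\chi_i}\to0$ for all bounded $u\in\mathcal F$. He proves
$$\|Hu\|\ge(1-\gamma)\|\eta^2u\|\qquad(u\in\operatorname{Dom}H).\tag{1}$$
His hypotheses imply ours. Indeed $\mathcal E(\chi_iu)\le2\mathcal E(u)+2\int u^2d\mu_{\chi_i}$, so $\chi_iu\to u$ weakly in $\mathcal F$. Thus $\mathcal F_c$ is dense in $\mathcal F$, which together with his standing assumptions gives regularity.

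The method goes back to Agmon [1]; see also Grillo [11]. It yields weighted second-order inequalities for elliptic operators (Devyver–Fraas–Pinchover [7], and recently Das–Keller–Pinchover [4]). Keller, Pinchover and Pogorzelski [14] proved (1) and weighted versions of it on graphs, for finitely supported $u$. Davies [5, 6] gave related norm bounds for Schrödinger operators, and derived sharp boundary decay rates from Hardy's inequality alone.

Optimal constants of non-integer order are known for particular operators. For $-\Delta$ on $\mathbb R^d$ they are due to Herbst [13]; see also Yafaev [20] and Beckner [3]. For the spectral Dirichlet Laplacian on bounded mean convex domains and $\frac12\le s<1$, they are due to Filippas, Moschini and Tertikas [9]. These proofs use the geometry of the space.

### New results

Put $a=\gamma^{-1/2}$ and
$$R(z)=2^z\,\frac{\Gamma\big(\frac{a+1+z}2\big)}{\Gamma\big(\frac{a+1-z}2\big)},\qquad c(t)=a^{-t}R(t)\quad(|t|<a+1).$$
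Then $R(-z)=1/R(z)$. Within the stated range,
$$c(1)=1,\qquad c(2)=1-\gamma,\qquad c(3)=1-4\gamma,\qquad c(4)=(1-\gamma)(1-9\gamma).$$

**Theorem 1.** *Let $\gamma>0$ and $s>0$. Consider the inequality*
$$\|H^{s/2}u\|\ge C\,\|\eta^su\|\qquad(u\in\operatorname{Dom}H^{s/2})\tag{2}$$
*over the class of all local regular Dirichlet forms and weights satisfying* (H) *and* (E).

1. *If $0<s\le1$, the best constant is $C=1$.*
2. *If $1\le s<1+\gamma^{-1/2}$, then* (2) *holds with $C=c(s)$, and this constant is best possible.*
3. *If $s\ge1+\gamma^{-1/2}$, no positive constant works. Even $\eta^su\in L^2$ can fail.*

Robinson's theorem is the case $s=2$. Part 2 also applies when $\gamma\ge1$, where (1) gives nothing. This includes the Dirichlet Laplacian on a convex domain, for which $\gamma=4$. Part 1 is the Löwner–Heinz inequality, included for completeness.

**Theorem 2.** *Assume* (H), (E) *and $\eta>0$ a.e. Let $\alpha,\beta<1+\gamma^{-1/2}$ be real numbers with $s=(\alpha+\beta)/2\ge1$. Then*
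$$\|\eta^{-\beta}H^su\|\ge c(\alpha)\,c(\beta)\,\|\eta^\alpha u\|\qquad(u\in\operatorname{Dom}H^s),$$
*where the left side may be infinite. The constant is best possible for all such $\gamma,\alpha,\beta$.*

**Theorem 3.** *Let $\mathcal E$ be any regular Dirichlet form, not necessarily local. Let $\eta\ge0$ agree on each compact set with a bounded element of $\mathcal F$. Assume* (H) *and, for some $0<\gamma<1$,*
$$\mathcal E(\eta\varphi)-\mathcal E(\varphi,\eta^2\varphi)\le\gamma\|\eta^2\varphi\|^2\qquad(\varphi\in\mathcal F_c).\tag{E$'$}$$
*Then* (1) *holds on all of $\operatorname{Dom}H$.*

For local forms (E′) is equivalent to (E). On graphs it is the weak eikonal condition of [14].

The main novelty is the non-integer case of Theorems 1 and 2. For $s=1$, Theorem 2 is the Agmon-type estimate with constant $1-\gamma(\alpha-1)^2$, and integer orders can be reached by iterating it. But $\log c$ is strictly concave on $(0,a+1)$, because the trigamma function is decreasing. So interpolating (2) between consecutive integers never gives the optimal constant. To my knowledge, no optimal result of non-integer order $s>1$ was known under (H) and (E).

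### Method

Put $\rho=a/\eta$. A Lamperti-type time change [15] expresses $H^{-s}$ through the semigroup of $\rho H\rho$ and the path functional $(\int\rho^2dt)^{s-1}$. For $s\ge1$ this functional is log-convex in the path of $\log\rho$.

We write that path as the average of a forward and a backward martingale. This idea is due to Lyons and Zheng [16]; see Takeda [19] and Peyre [17] for its use in Gaussian bounds. We then compare each martingale with Brownian motion in the convex order, in the spirit of [12, 2]. An identity of Yor [21] evaluates the resulting Brownian expectation. The comparison is carried out in discrete time, so no stochastic calculus for Dirichlet forms is needed.

## 2. Comparison with Brownian motion

In this section $A\ge0$ is a self-adjoint operator on $L^2(X,m)$ with closed form $(\mathfrak a,\mathcal V)$, and $S_t=e^{-tA}$ is positivity preserving. We assume that $\xi$ is a bounded Borel function with $\xi\mathcal V\subset\mathcal V$ and
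$$\mathfrak a(\xi u)-\mathfrak a(u,\xi^2u)=\langle qu,u\rangle\quad(u\in\mathcal V)\tag{3}$$
for some function $q$ with $0\le q\le1$.

**Lemma 4.** *For each $\theta\in\mathbb R$, we have $e^{-\theta\xi/\sqrt h}\,S_h\,e^{\theta\xi/\sqrt h}\to e^{\theta^2q}$ strongly as $h\downarrow0$.*

*Proof.* By the closed graph theorem $\xi$ acts boundedly on $\mathcal V$, and hence so does $e^{z\xi}$. Polarising (3) shows that the second derivative of $z\mapsto\mathfrak a(e^{z\xi}u,e^{-z\xi}v)$ is the constant $-2\langle qu,v\rangle$. Therefore
$$\mathfrak a(e^{z\xi}u,e^{-z\xi}v)=\mathfrak a(u,v)+z\,\mathfrak b(u,v)-z^2\langle qu,v\rangle,$$
where $\mathfrak b(u,v)=\mathfrak a(\xi u,v)-\mathfrak a(u,\xi v)$ is antisymmetric and continuous on $\mathcal V\times\mathcal V$.

Take $z=\theta/\sqrt h$ and $A_h=h\,e^{-z\xi}Ae^{z\xi}$. Then $\langle A_hu,u\rangle\ge-\theta^2\|u\|^2$, so $\|e^{-tA_h}\|\le e^{\theta^2t}$.

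Fix $f\in L^2$. Put $u_h=(1+\theta^2+A_h)^{-1}f$ and $p=1+\theta^2(1-q)\ge1$. Then
$$h\,\mathfrak a(u_h,v)+\theta\sqrt h\,\mathfrak b(u_h,v)+\langle pu_h,v\rangle=\langle f,v\rangle\qquad(v\in\mathcal V).\tag{4}$$
The choice $v=u_h$ gives $h\,\mathfrak a(u_h)+\langle pu_h,u_h\rangle=\langle f,u_h\rangle$. So $u_h$ is bounded in $L^2$ and $\sqrt h\,u_h$ is bounded in $\mathcal V$. Since $\sqrt h\,u_h\to0$ in $L^2$, it tends to $0$ weakly in $\mathcal V$.

By (4), $u_h$ converges weakly in $L^2$ to $u=f/p$. The convergence is strong, because
$$\langle p(u_h-u),u_h-u\rangle\le\langle f,u-u_h\rangle\to0.$$
The Trotter–Kato theorem [8, III.4] now gives $e^{-A_h}\to e^{\theta^2q}$ strongly. ∎

For $0\le f,g\in L^2$, $\delta>0$ and $N\ge1$, let $\Pi^{f,g}_{\delta,N}$ be the finite measure on $X^{N+1}$ determined by
$$\int\prod_{j=0}^N\phi_j(x_j)\,d\Pi^{f,g}_{\delta,N}=\langle\phi_0f,\;S_\delta\phi_1S_\delta\phi_2\cdots S_\delta\phi_Ng\rangle$$
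for bounded Borel functions $\phi_j$. Formula (5) below shows that it exists.

**Proposition 5.** *Let $\Phi:\mathbb R^N\to(0,\infty)$ be log-convex. Let $W\in\mathbb R^N$ have independent centred Gaussian coordinates of variance $2\delta$. Then*
$$\int\Phi\big(\xi(x_1)-\xi(x_0),\dots,\xi(x_N)-\xi(x_{N-1})\big)\,d\Pi^{f,g}_{\delta,N}\le\|f\|\,\|g\|\;\mathbb E\,\Phi(W).$$

*Proof.* **Step 1: a sub-Markov semigroup.** Fix $\lambda>0$ and a strictly positive $\psi_0\in L^2$. Put $\psi=(A+\lambda)^{-1}\psi_0$, scaling $\psi_0$ so that $\|\psi\|=1$. Then $e^{-\lambda t}S_t\psi\le\psi$. Also $\psi>0$ a.e., since $\psi\ge(A+\lambda')^{-1}\psi_0\ge0$ for $\lambda'\ge\lambda$ and $\lambda'(A+\lambda')^{-1}\psi_0\to\psi_0$ as $\lambda'\to\infty$.

Let $\hat m=\psi^2m$, a probability measure. Then $P_t=e^{-\lambda t}\psi^{-1}S_t\psi$ is a symmetric sub-Markov semigroup on $L^2(\hat m)$. As $X$ is Polish, each $P_t$ is given by a sub-probability kernel. With $F=f/\psi$ and $G=g/\psi$,
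$$d\Pi^{f,g}_{\delta,N}=e^{\lambda N\delta}F(x_0)G(x_N)\,\hat m(dx_0)P_\delta(x_0,dx_1)\cdots P_\delta(x_{N-1},dx_N).\tag{5}$$
It suffices to prove the proposition with an extra factor $e^{\lambda N\delta}$ on the right, and then let $\lambda\downarrow0$. For fixed $\lambda$, monotone convergence lets us assume that $F$ and $G$ are bounded.

**Step 2: moments of one short step.** Put $D(x,y)=\xi(y)-\xi(x)$ and
$$b_h(x)=\int D\,P_h(x,dy),\qquad v_h(x)=\int D^2P_h(x,dy),\qquad w_h(x)=\int|D|^3P_h(x,dy).$$
Lemma 4, applied to $\psi$, gives
$$\int e^{\theta D/\sqrt h}\,P_h(\cdot,dy)\longrightarrow e^{\theta^2q}\quad\text{in }L^2(\hat m)$$
for every real $\theta$. Write $\|\cdot\|_1$ for the norm of $L^1(\hat m)$. Since $x^2\le e^x+e^{-x}-2$ and $q\le1$,
$$\limsup_{h\downarrow0}\|(v_h/h-2)_+\|_1\le2\theta^{-2}(e^{\theta^2}-1)-2 .$$
The right side tends to $0$ as $\theta\to0$. Using also $|x|^3\le6(e^x+e^{-x})$, we obtain
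$$\|(v_h-2h)_+\|_1=o(h),\qquad\|w_h\|_1=O(h^{3/2}),\qquad\|b_h^2\|_1\le\|v_h\|_1=O(h).\tag{6}$$

**Step 3: forward and backward martingales.** Let $h=\delta/n$. Let $(Y_k)_{0\le k\le nN}$ be the Markov chain with initial law $\hat m$ which moves according to $P_h(x,\cdot)$, and stays at $x$ with the remaining probability $1-P_h1(x)$. This chain is stationary and reversible. The added mass does not change $b_h$, $v_h$ or $w_h$.

Put $Z_j=\xi(Y_{jn})-\xi(Y_{(j-1)n})$ for $1\le j\le N$. The transition kernel of the chain dominates $P_h$, and $P_h^n=P_\delta$. By (5) it therefore suffices to prove
$$\limsup_{n\to\infty}\mathbb E\big[F(Y_0)G(Y_{nN})\Phi(Z)\big]\le\|f\|\,\|g\|\,\mathbb E\,\Phi(W).\tag{7}$$

Let $e_k$ denote the $\lceil k/n\rceil$-th coordinate vector of $\mathbb R^N$. Define
$$d_k=D(Y_{k-1},Y_k)-b_h(Y_{k-1}),\qquad M=\sum_{k=1}^{nN}d_ke_k,$$
$$d_k^*=D(Y_{k-1},Y_k)+b_h(Y_k),\qquad M^*=\sum_{k=1}^{nN}d^*_ke_k.$$
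These have three properties.

(i) The $d_k$ are martingale differences, so $\mathbb E|M|^2\le nN\|v_h\|_1=O(1)$.

(ii) By reversibility, $(Y_{nN},M^*)$ has the same law as $(Y_0,JM)$, where $J(z_1,\dots,z_N)=(-z_N,\dots,-z_1)$.

(iii) The drift terms telescope:
$$Z_j-\tfrac12(M_j+M_j^*)=\tfrac12\big(b_h(Y_{(j-1)n})-b_h(Y_{jn})\big).$$
By (6), this tends to $0$ in mean square.

**Step 4: convex comparison.** We claim that for bounded Borel $U\ge0$ and convex Lipschitz $\Psi:\mathbb R^N\to\mathbb R$,
$$\limsup_{n\to\infty}\mathbb E[U(Y_0)\Psi(M)]\le\Big(\int U\,d\hat m\Big)\,\mathbb E\,\Psi(W).\tag{8}$$
Mollification approximates $\Psi$ uniformly and preserves convexity. So assume that $\Psi$ is smooth, with bounded derivatives of orders one to three.

We use Lindeberg's replacement method. Let $\zeta_1,\dots,\zeta_{nN}$ be independent centred Gaussians of variance $2h$, independent of the chain. Then $\sum_k\zeta_ke_k$ has the law of $W$. Put
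$$V_k=\sum_{i<k}d_ie_i+\sum_{i>k}\zeta_ie_i.$$
The difference $\Psi(M)-\Psi(\sum_k\zeta_ke_k)$ is the sum over $k$ of $\Psi(V_k+d_ke_k)-\Psi(V_k+\zeta_ke_k)$.

Expand each term to second order at $V_k$, and condition on $Y_0,\dots,Y_{k-1}$ and $(\zeta_i)_{i>k}$. The first-order terms vanish. The conditional variance of $d_k$ is at most $v_h(Y_{k-1})$, and $\mathbb E|d_k|^3\le8\|w_h\|_1$. By convexity, $U(Y_0)\,\partial_{e_k}^2\Psi(V_k)$ is nonnegative, and it is bounded. Hence, with $C$ independent of $k$ and $n$,
$$\mathbb E\Big[U(Y_0)\big(\Psi(V_k+d_ke_k)-\Psi(V_k+\zeta_ke_k)\big)\Big]\le C\big(\|(v_h-2h)_+\|_1+\|w_h\|_1+h^{3/2}\big).$$
The right side is $o(h)$ by (6), and there are $N\delta/h$ terms. This proves (8).

**Step 5: conclusion.** The function $\Phi$ is convex and finite, hence locally Lipschitz. For $\Lambda>0$ let $\Psi_\Lambda$ be the supremum of $0$ and of the supporting affine functions of $\Phi$ at points of the ball $\{|z|\le\Lambda\}$. Then $\Psi_\Lambda$ is convex and Lipschitz, $0\le\Psi_\Lambda\le\Phi$, and $\Psi_\Lambda=\Phi$ on that ball.

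On the event $\{|M|\le\Lambda,\ |M^*|\le\Lambda\}$, log-convexity gives
$$\Phi\big(\tfrac12(M+M^*)\big)\le\Psi_\Lambda(M)^{1/2}\,\Psi_\Lambda(M^*)^{1/2}.$$
By (i) and (ii), the complementary event has probability $O(\Lambda^{-2})$ uniformly in $n$. Also $F$, $G$ and $Z$ are bounded uniformly in $n$. So (iii), the Cauchy–Schwarz inequality and (ii) give, for fixed $\Lambda$ as $n\to\infty$,
$$\mathbb E[F(Y_0)G(Y_{nN})\Phi(Z)]\le\mathbb E\big[F(Y_0)^2\Psi_\Lambda(M)\big]^{1/2}\,\mathbb E\big[G(Y_0)^2\Psi_\Lambda(JM)\big]^{1/2}+\frac{C'}{\Lambda^2}+o(1),$$
with $C'$ independent of $n$ and $\Lambda$.

Apply (8) to $\Psi_\Lambda$ and to $\Psi_\Lambda\circ J$, noting that $JW$ has the law of $W$. The upper limit in (7) is thus at most $\|f\|\|g\|\,\mathbb E\Phi(W)+C'\Lambda^{-2}$. Let $\Lambda\to\infty$. ∎

## 3. Proof of the inequalities in Theorems 1 and 2

### 3.1 Regularising the weight

For $\varepsilon>0$ put
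$$K=H+\varepsilon,\qquad\rho=\rho_\varepsilon=\varepsilon+a(\eta^2+\varepsilon)^{-1/2},\qquad\xi=\log\rho.$$
Then $\xi$ is bounded, and $\rho_\varepsilon^{-1}\to\eta/a$ pointwise as $\varepsilon\downarrow0$. By (H), in the sense of forms,
$$K\ge\eta^2+\varepsilon\ge a^2\rho^{-2}.$$

The derivative of $t\mapsto a(t^2+\varepsilon)^{-1/2}$ has modulus at most $a/t^2$. Since $a^2\gamma=1$, the chain rule and (E) give $\mu_\xi=q\rho^{-2}m$ with $0\le q\le1$.

For $u\in\mathcal F_c$ we have $\xi u\in\mathcal F_c$, and the Leibniz rule gives
$$\mathcal E(\xi u)\le2\|\xi\|_\infty^2\,\mathcal E(u)+2\varepsilon^{-2}\|u\|^2,\qquad\mathcal E(\xi u)-\mathcal E(u,\xi^2u)=\int q\rho^{-2}u^2\,dm.$$
The killing terms cancel in the second formula. By density, $\xi$ acts boundedly on $\mathcal F$ and both formulas hold on $\mathcal F$. In particular $\rho^{\pm1}=e^{\pm\xi}$ preserve $\mathcal F$.

Let $A=\rho K\rho-a^2\ge0$. Its form is
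$$\mathfrak a(u)=\mathcal E(\rho u)+\varepsilon\|\rho u\|^2-a^2\|u\|^2\qquad(u\in\mathcal F).$$
This form satisfies (3). Since $\mathfrak a(|u|)\le\mathfrak a(u)$, the first Beurling–Deny criterion shows that $e^{-tA}$ preserves positivity. So Section 2 applies.

### 3.2 The main estimate

We use the following identity.

**Yor's theorem** [21]. *Let $B$ be a standard Brownian motion, let $|\nu|<a$, and put $p_\pm=(a\pm\nu)/2$. Let $T$ be an independent exponential time of rate $(a^2-\nu^2)/2=2p_+p_-$. Then $\int_0^Te^{2(B_r+\nu r)}dr$ has the law of $Q_+/(2Q_-)$, where $Q_+\sim\mathrm{Beta}(1,p_+)$ and $Q_-\sim\mathrm{Gamma}(p_-,1)$ are independent.*

**Proposition 6.** *If $\alpha,\beta<a+1$ and $s=(\alpha+\beta)/2\ge1$, then*
$$\|\rho^{-\alpha}K^{-s}\rho^{-\beta}\|_{L^2\to L^2}\le\frac1{R(\alpha)R(\beta)}.$$

*Proof.* The operator preserves positivity, so it suffices to test it on $0\le u,v\in L^2$ of norm one. Put $f=\rho^{1-\alpha}u$, $g=\rho^{1-\beta}v$ and $\nu=1-\beta$. Since $1-a<2-\alpha\le\beta<1+a$, we have $|\nu|<a$.

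*Time change.* For $t>0$ let $\sigma_{t,N}$ be the image of $\Pi^{f,g}_{t/N,N}$ under the map
$$(x_0,\dots,x_N)\mapsto\frac tN\sum_{j=1}^N\rho(x_j)^2 .$$
For $\kappa\ge0$, Trotter's product formula gives
$$\int e^{-\kappa\tau}\sigma_{t,N}(d\tau)=\big\langle f,(S_{t/N}\,e^{-\kappa t\rho^2/N})^Ng\big\rangle\longrightarrow\big\langle f,e^{-t(A+\kappa\rho^2)}g\big\rangle .$$
All the $\sigma_{t,N}$ are supported in the compact interval $[t\inf\rho^2,\,t\sup\rho^2]$. They therefore converge weakly to a measure $\sigma_t$ with this Laplace transform. The transform is continuous in $t$, so $t\mapsto\sigma_t$ is measurable.

The measure $\int_0^\infty e^{-a^2t}\sigma_t\,dt$ has Laplace transform
$$\big\langle f,(A+a^2+\kappa\rho^2)^{-1}g\big\rangle=\big\langle\rho^{-\alpha}u,(K+\kappa)^{-1}\rho^{-\beta}v\big\rangle .$$
Hence it equals $\langle\rho^{-\alpha}u,e^{-\tau K}\rho^{-\beta}v\rangle\,d\tau$. Integrating $\tau^{s-1}$ gives
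$$\Gamma(s)\,\langle u,\rho^{-\alpha}K^{-s}\rho^{-\beta}v\rangle=\int_0^\infty e^{-a^2t}\int\tau^{s-1}\sigma_t(d\tau)\,dt.\tag{9}$$

*Comparison.* The moment $\int\tau^{s-1}d\sigma_{t,N}$ is the integral, against $\Pi^{u,v}_{t/N,N}$, of
$$\rho(x_0)^{1-\alpha}\rho(x_N)^{1-\beta}\Big(\frac tN\sum_{j=1}^N\rho(x_j)^2\Big)^{s-1}.$$
The total degree in $\rho$ is $(1-\alpha)+(1-\beta)+2(s-1)=0$. So this expression depends only on the increments $z_j=\xi(x_j)-\xi(x_{j-1})$. It equals
$$\Phi_N(z)=e^{\nu(z_1+\dots+z_N)}\Big(\frac tN\sum_{j=1}^Ne^{2(z_1+\dots+z_j)}\Big)^{s-1}.$$
Because $s\ge1$, the function $\Phi_N$ is log-convex.

Apply Proposition 5, realising the partial sums of $W$ as $B_{2jt/N}$, and let $N\to\infty$. Dominated convergence applies because $\sup_{r\le2t}|B_r|$ has all exponential moments. We get
$$\int\tau^{s-1}\sigma_t(d\tau)\le\mathbb E\Big[e^{\nu B_{2t}}\Big(\frac12\int_0^{2t}e^{2B_r}dr\Big)^{s-1}\Big].$$

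*Evaluation.* Insert this bound in (9), replace $2t$ by $t$, and use the Cameron–Martin formula. The right side of (9) is then at most
$$2^{-s}\int_0^\infty e^{-(a^2-\nu^2)t/2}\;\mathbb E\Big[\Big(\int_0^te^{2(B_r+\nu r)}dr\Big)^{s-1}\Big]dt .$$
We have $p_-+1-s=\frac{a+1-\alpha}2>0$. By Yor's theorem the last expression equals
$$\frac{2^{-s}\,2^{1-s}}{2p_+p_-}\cdot\frac{\Gamma(s)\Gamma(p_++1)}{\Gamma(p_++s)}\cdot\frac{\Gamma(p_-+1-s)}{\Gamma(p_-)}=\frac{\Gamma(s)}{4^{s}}\cdot\frac{\Gamma(p_-+1-s)}{\Gamma(p_++s)}\cdot\frac{\Gamma(p_+)}{\Gamma(p_-+1)}.$$
Finally,
$$p_++s=\tfrac{a+1+\alpha}2,\qquad p_+=\tfrac{a+1-\beta}2,\qquad p_-+1=\tfrac{a+1+\beta}2,$$
so the value is $\Gamma(s)/(R(\alpha)R(\beta))$. ∎

### 3.3 Removing the regularisation

*Theorem 1.* Let $1\le s<a+1$ and take $\alpha=\beta=s$. With $L=\rho^{-s}K^{-s/2}$, Proposition 6 says $\|LL^*\|\le R(s)^{-2}$. Hence
$$R(s)\,\|\rho_\varepsilon^{-s}u\|\le\|(H+\varepsilon)^{s/2}u\|\qquad(u\in\operatorname{Dom}H^{s/2}).$$
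Let $\varepsilon\downarrow0$. Fatou's lemma and the spectral theorem give (2) with $C=c(s)$. For $s\le1$, (2) with $C=1$ follows from (H) by the Löwner–Heinz inequality.

*Theorem 2.* Let $f=H^su$ and $f_k=|f|\,1_{\{1/k\le\eta\le k\}}$. For $0<\varepsilon\le\lambda$, the semigroup formula for negative powers gives $0\le(H+\lambda)^{-s}f_k\le(H+\varepsilon)^{-s}f_k$. By Proposition 6,
$$R(\alpha)R(\beta)\,\|\rho_\varepsilon^{-\alpha}(H+\lambda)^{-s}f_k\|\le\|\rho_\varepsilon^\beta f_k\|.$$
Let $\varepsilon\downarrow0$, using Fatou's lemma on the left and dominated convergence on the right. Then let $k\to\infty$. Since $|(H+\lambda)^{-s}f|\le(H+\lambda)^{-s}|f|$, we obtain
$$c(\alpha)c(\beta)\,\|\eta^\alpha(H+\lambda)^{-s}f\|\le\|\eta^{-\beta}f\|.$$
By (H) and $\eta>0$, the operator $H$ is injective. So $(H+\lambda)^{-s}f\to u$ in $L^2$ as $\lambda\downarrow0$. Fatou's lemma along an a.e. convergent subsequence finishes the proof. ∎

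## 4. Optimality

For part 1 of Theorem 1, take the Dirichlet Laplacian on $(0,\pi)$, $\eta=1$ and $u=\sin x$. This shows $C\le1$.

For the other statements we use the Bessel operator and the classical Mellin computation (compare [13, 20]). Let $X=(0,\infty)$ and $dm=r^{2a+1}dr$. Let $\mathcal E$ be the closure of $\int|u'|^2dm$ on $C_c^\infty(0,\infty)$, and let $\eta=a/r$. Then (H) is the weighted Hardy inequality on the half-line, and $|\eta'|^2=\gamma\eta^4$.

The Hankel transform
$$\mathcal H\chi(r)=\int(rk)^{-a}J_a(rk)\,\chi(k)\,dm(k)$$
is a unitary involution, and $H=\mathcal Hk^2\mathcal H$. Put $\tilde u(z)=\int u\,r^{-a-1-z}dm$. Plancherel's theorem reads
$$\|r^{-t}u\|^2=\frac1{2\pi}\int_{\mathbb R}|\tilde u(t+iy)|^2dy.$$
For $\chi\in C_c^\infty(0,\infty)$, the function $\mathcal H\chi$ is bounded and rapidly decreasing. Weber's integral $\int_0^\infty J_a(x)x^{-z}dx=R(-z)$, valid for $\frac12<\operatorname{Re}z<a+1$, and analytic continuation give
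$$\widetilde{\mathcal H\chi}(z)=R(-z)\,\tilde\chi(-z)\qquad(\operatorname{Re}z<a+1).$$

Let $|\alpha|,|\beta|<a+1$ and $u=\mathcal H\chi$. This function lies in the domain of every power of $H$, and
$$\frac{\|r^\beta H^{(\alpha+\beta)/2}u\|^2}{\|r^{-\alpha}u\|^2}=\frac{\int|R(\beta+iy)|^2\,|\tilde\chi(-\alpha+iy)|^2\,dy}{\int|R(-\alpha+iy)|^2\,|\tilde\chi(-\alpha+iy)|^2\,dy}.$$
Choose $\chi(k)=k^{-a-1-\alpha}\omega(n^{-1}\log k)$ with $0\ne\omega\in C_c^\infty(\mathbb R)$. Then $\tilde\chi(-\alpha+iy)=n\hat\omega(ny)$, where $\hat\omega$ is the Fourier transform of $\omega$.

The function $R$ grows at most polynomially on these vertical lines. So as $n\to\infty$ the ratio tends to
$$R(\beta)^2/R(-\alpha)^2=R(\alpha)^2R(\beta)^2.$$
Since $\eta=a/r$, this proves optimality in Theorem 2. The choice $(\alpha,\beta)=(s,0)$ proves it in part 2 of Theorem 1.

Finally, $u=e^{-r^2/2}$ satisfies $\mathcal Hu=u$, so it lies in the domain of every positive power of $H$. But $r^{-s}u\notin L^2(m)$ when $s\ge a+1$. This proves part 3. ∎

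## 5. Proof of Theorem 3

Fix $\varepsilon>0$. Put $w=\eta/(1+\varepsilon\eta)$ and $\tau=\varepsilon w$, so that $0\le\tau\le1$. Multiplication by $\eta$ or by $\tau$ preserves $\mathcal F_c$.

For $u\in\mathcal F_c$ let $\varphi=(1-\tau)^2u$. Then
$$u=(1+\varepsilon\eta)^2\varphi,\qquad wu=(1+\varepsilon\eta)\eta\varphi,\qquad w^2u=\eta^2\varphi.$$
Expand by bilinearity. The terms containing $\varepsilon$ cancel, so (E′) gives
$$\mathcal E(wu)-\mathcal E(u,w^2u)=\mathcal E(\eta\varphi)-\mathcal E(\varphi,\eta^2\varphi)\le\gamma\|w^2u\|^2.\tag{10}$$

We next show that $w$ acts boundedly on $\mathcal F$. Put $x_k=\mathcal E(\tau^ku)^{1/2}$ and $\ell=\sqrt\gamma\,\|u\|/\varepsilon$. On the support of $u$, the function $\tau$ agrees with some $\hat\tau\in\mathcal F$ satisfying $0\le\hat\tau\le1$. The product estimate for Dirichlet forms [10, Theorem 1.4.2] gives
$$x_k\le x_0+k\|u\|_\infty\,\mathcal E(\hat\tau)^{1/2}.$$
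Applying (10) to $\tau^{k-1}u$ gives $x_k^2\le x_{k-1}x_{k+1}+\ell^2$ for $k\ge1$. Hence $y_k=2^{-k}x_k$ satisfies
$$y_k\le\tfrac12(y_{k-1}+y_{k+1})+2^{-k}\ell .$$
The sequence $y_k+4\ell\,2^{-k}$ is therefore convex. It tends to $0$, so it is nonincreasing. Comparing its first two terms gives $x_1\le2x_0+4\ell$.

By density of $\mathcal F_c$, multiplication by $w$ is bounded on $\mathcal F$. So $\mathcal E(wu)\le\mathcal E(u,w^2u)+\gamma\|w^2u\|^2$ for all $u\in\mathcal F$.

For $u\in\operatorname{Dom}H$, (H) and $w\le\eta$ now give
$$\|w^2u\|^2\le\mathcal E(wu)\le\langle Hu,w^2u\rangle+\gamma\|w^2u\|^2.$$
Thus $(1-\gamma)\|w^2u\|\le\|Hu\|$. Let $\varepsilon\downarrow0$ and use monotone convergence. ∎

## 6. Applications

Let $\Omega\subsetneq\mathbb R^d$ be a domain, $d_\Omega$ the distance to its boundary, and $-\Delta_\Omega$ the Dirichlet Laplacian. Powers are spectral powers.

**Corollary 7.** *Suppose that $-\Delta_\Omega\ge a^2d_\Omega^{-2}$ for some $a>0$. Then, with no further assumption on $\Omega$, for $1\le s<1+a$ and $u\in\operatorname{Dom}(-\Delta_\Omega)^{s/2}$,*
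$$\|(-\Delta_\Omega)^{s/2}u\|^2\ge4^s\,\frac{\Gamma\big(\frac{a+1+s}2\big)^2}{\Gamma\big(\frac{a+1-s}2\big)^2}\int_\Omega\frac{u^2}{d_\Omega^{2s}}\,dx .$$

*Proof.* Since $|\nabla d_\Omega|\le1$, the weight $\eta=a/d_\Omega$ satisfies (E) with $\gamma=a^{-2}$. Apply Theorem 1. ∎

For convex $\Omega$, and more generally when $-\Delta d_\Omega\ge0$, one may take $a=\frac12$. The constant is then
$$4^s\,\Gamma\big(\tfrac{3+2s}4\big)^2\big/\,\Gamma\big(\tfrac{3-2s}4\big)^2.$$
This is the expression obtained in [9, Theorem 1.3] for $\frac12\le s<1$. Corollary 7 extends that inequality to $1\le s<\frac32$. The Dirichlet Laplacian on the half-line is unitarily equivalent, by $u\mapsto ru$, to the example of Section 4 with $a=\frac12$. So neither the constant nor the range can be improved in this class of domains.

The restriction in Robinson's second theorem can also be removed. Let $\delta,\delta'\ge0$ and put
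$$\omega=d_\Omega^\delta(1+d_\Omega)^{\delta'-\delta},\qquad\nu_0=\max\{(1-\delta/2)^2,(1-\delta'/2)^2\}.$$
Let $H=-\operatorname{div}(\omega\nabla)$ with Dirichlet conditions.

**Corollary 8.** *Suppose that $\nu_0>0$ and $H\ge a_1\,\omega\,d_\Omega^{-2}$ for some $a_1>0$. Define $c(s)$ with $\gamma=\nu_0/a_1$. Then for $1\le s<1+\sqrt{a_1/\nu_0}$,*
$$\|H^{s/2}u\|\ge a_1^{s/2}\,c(s)\,\big\|(\omega\,d_\Omega^{-2})^{s/2}u\big\|\qquad(u\in\operatorname{Dom}H^{s/2}).$$

*Proof.* Put $\eta^2=a_1\omega d_\Omega^{-2}$. The derivative of $\log\omega$ with respect to $\log d_\Omega$ lies between $\delta$ and $\delta'$. Hence $\omega|\nabla\eta|^2\le(\nu_0/a_1)\eta^4$, and Theorem 1 applies. ∎

Theorem 1.2 of [18] is the case $s=2$, which requires $\nu_0<a_1$.

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.
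2. M. Arnaudon, J.-C. Breton, N. Privault, Convex ordering for random vectors using predictable representation, arXiv:0801.4621.
3. W. Beckner, Weighted inequalities and Stein–Weiss potentials, *Forum Math.* 20 (2008).
4. U. Das, M. Keller, Y. Pinchover, Strictly positive optimal Hardy weights on manifolds and graphs via Green potential, arXiv:2610.02365.
5. E. B. Davies, Some norm bounds and quadratic form inequalities for Schrödinger operators, I and II, *J. Operator Theory* 9 (1983) and 12 (1984).
6. E. B. Davies, Sharp boundary estimates for elliptic operators, *Math. Proc. Cambridge Philos. Soc.* 129 (2000).
7. B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, *J. Funct. Anal.* 266 (2014).
8. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
9. S. Filippas, L. Moschini, A. Tertikas, Sharp trace Hardy–Sobolev–Maz'ya inequalities and the fractional Laplacian, *Arch. Ration. Mech. Anal.* 208 (2013); arXiv:1110.3604.
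10. M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
11. G. Grillo, Hardy and Rellich-type inequalities for metrics defined by vector fields, *Potential Anal.* 18 (2003).
12. B. Hajek, Mean stochastic comparison of diffusions, *Z. Wahrsch. Verw. Gebiete* 68 (1985).
13. I. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$, *Comm. Math. Phys.* 53 (1977).
14. M. Keller, Y. Pinchover, F. Pogorzelski, From Hardy to Rellich inequalities on graphs, *Proc. London Math. Soc.* 122 (2021); arXiv:1909.02286.
15. J. Lamperti, Semi-stable Markov processes I, *Z. Wahrsch. Verw. Gebiete* 22 (1972).
16. T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).
17. R. Peyre, A probabilistic approach to Carne's bound, *Potential Anal.* 29 (2008).
18. D. W. Robinson, Hardy inequalities, Rellich inequalities and local Dirichlet forms, *J. Evol. Equ.* 18 (2018); arXiv:1701.05629.
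19. M. Takeda, On a martingale method for symmetric diffusion processes and its applications, *Osaka J. Math.* 26 (1989).
20. D. Yafaev, Sharp constants in the Hardy–Rellich inequalities, *J. Funct. Anal.* 168 (1999).
21. M. Yor, Sur les lois des fonctionnelles exponentielles du mouvement brownien, considérées en certains instants aléatoires, *C. R. Acad. Sci. Paris Sér. I* 314 (1992). English translation in *Exponential Functionals of Brownian Motion and Related Processes*, Springer, 2001.
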